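\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\var}{\operatorname{var}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{assumption}{Assumptions}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Critical exponent for semilinear wave equations\\[3pt]
with oscillating speed of propagation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We study small solutions of $\pa_t^2u-a(t)^2\Delta u+b(t)\pa_tu=|u|^p$, where $a(t)$ is comparable to $(1+t)^\alpha$ and $b$ is integrable. The Strauss-type exponent of the generalized Tricomi equation is shown to be a lower bound for the critical exponent for every continuous speed of this size. Among speeds with at most logarithmically fast oscillations, we give a necessary and sufficient condition for the two exponents to coincide. For speeds with a periodic profile at the borderline rate of oscillation we find a new critical exponent, given explicitly by an integral of the Lyapunov exponent of Hill's equation. Faster oscillations, including those of every nonconstant periodic or stationary random speed, cause blowup for all $p>1$. The blowup results hold in all dimensions. The matching global existence holds for all $\alpha>-1$ and all supercritical powers in dimensions two and three, and for $\alpha\geq0$ up to the conformal power in higher dimensions.
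\end{quote}

\section{Introduction}

This paper is concerned with the threshold between blowup and global existence for
\begin{equation}\label{P}
\begin{cases}
\pa_t^2u-a(t)^2\Delta u+b(t)\pa_tu=|u|^p&\text{in }\R^N\times(0,\infty),\\
(u,\pa_tu)(0)=(\ep f,\ep g)&\text{in }\R^N.
\end{cases}
\end{equation}
Here $p>1$, $\ep>0$, and $f,g$ are smooth real functions supported in $\{|x|\leq r_0\}$. We write $A(t)=\int_0^ta(r)\,dr$ and $B(t)=\int_0^tb(r)\,dr$.

For $a\equiv1$ and $b\equiv0$ the threshold is the Strauss exponent; see John \cite{J}, Glassey \cite{G}, Sideris \cite{Si}, Georgiev--Lindblad--Sogge \cite{GLS}, Yordanov--Zhang \cite{YZ} and Zhou \cite{Z}. Integrable damping is treated in Wakasa--Yordanov \cite{WY} and Liu--Wang \cite{LW}. For the generalized Tricomi equation, in which $a(t)=t^\alpha$, He--Witt--Yin \cite{HWY} found the exponent
\begin{gather*}
p_{\rm HWY}(N,\alpha)=\sup\{p>1\,;\,\gamma(N,\alpha;p)>0\},\\
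\gamma(N,\alpha;p)=2+(N+1-3\mu)p-(N-1+\mu)p^2,\qquad
\sigma=1+\alpha,\quad\mu=\frac{\alpha}{\sigma};
\end{gather*}
see also Lin--Tu \cite{LT}. For $\alpha=0$ it is the Strauss exponent. Recent global existence results for equations with power-type coefficients can be found in \cite{LG,LY}.

General speeds were considered by Sobajima--Tsutaya--Wakasugi \cite{STW}. Assuming that the Liouville--Green approximation is valid, they obtained a blowup condition involving only the sizes of $a$ and $A$. For speeds behaving like $(1+t)^\alpha$ together with two derivatives, they deduced blowup for $p<p_{\rm HWY}(N,\alpha)$ and proposed this number as the critical exponent. Two questions remain. Is this candidate correct? Does the size of the speed determine the critical exponent at all?

The linear theory suggests that oscillations matter. Reissig--Yagdjian \cite{RY} and Reissig--Smith \cite{RS} showed that, for speeds such as $2+\sin(\log^\ell t)$, the $L^p$--$L^q$ decay estimates suffer at most an arbitrarily small loss if $\ell<2$ and a finite loss if $\ell=2$, and break down if $\ell>2$. Yagdjian \cite{Y} used parametric resonance to prove blowup for periodic speeds and special derivative nonlinearities which can be removed by a change of unknown. As far as we know, the effect of oscillations on the critical exponent of \eqref{P} has not been determined. The purpose of this paper is to describe it, and thereby to answer both questions.

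\begin{assumption}\leavevmode
\begin{itemize}
\item[\bf(H1)] $a,b$ are continuous, $b\in L^1((0,\infty))$, and $C^{-1}\leq(1+t)^{-\alpha}a(t)\leq C$ for some $\alpha>-1$.
\item[\bf(H2)] $a\in C^2$, $b\in C^1$, and for $j=1,2$,
\[
|a^{(j)}(t)|\leq C(1+t)^{\alpha-j}\log^j(e+t),\qquad|b^{(j-1)}(t)|\leq C(1+t)^{-j}.
\]
\item[\bf(H3)] $a(t)=(1+o(1))\,t^\alpha P(\theta(t))$ as $t\to\infty$, where $P\in C^1(\R)$ is positive and $1$-periodic, $\theta\in C^1$, and $t\theta'(t)/\log t\to\kappa\in(0,\infty)$.
\end{itemize}
\end{assumption}

\begin{definition}
A {\it global weak solution} of \eqref{P} is a function $u\in L^p_{\rm loc}(\R^N\times[0,\infty))$ supported in $\{|x|\leq r_0+A(t)\}$ such that
\[
\iint u\big(\pa_t(e^B\pa_t\psi)-e^Ba^2\Delta\psi\big)\,dx\,dt
=\iint e^B|u|^p\psi\,dx\,dt+\ep\int\big(g\psi(0)-f\pa_t\psi(0)\big)\,dx
\]
for all $\psi\in C_0^2(\R^N\times[0,\infty))$. We say that {\it global existence holds} for $p$ if for each $(f,g)$ such a solution exists for all small $\ep$. We say that {\it blowup occurs} for $p$ if there is no such solution for any $\ep>0$ and any $(f,g)\neq(0,0)$ with $\int g\,dx\geq0$. The {\it critical exponent} $p_{\rm crit}$ is the infimum of those $p$ for which global existence holds, with $\inf\emptyset=\infty$.
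\end{definition}

Our first theorem requires no derivative of the coefficients. For an interval $I$, let $\var_I(a)=\min_{c\in\R}|I|^{-1}\int_I|a-c|^2\,dt$. For $T\geq1$, put
\[
\Omega(T)=T^{-2\alpha}\max_{1\leq J\leq T^\sigma}\sum_{j=1}^J\var_{I_j}(a),
\]
where $I_1,\dots,I_J$ is the partition of $[T,2T]$ into $J$ equal intervals.

\begin{theorem}\label{T1}
Let $N\geq1$ and assume {\bf(H1)}.
\begin{itemize}
\item[\rm(i)] Blowup occurs whenever $\gamma(N,\alpha;p)\geq0$.
\item[\rm(ii)] If $\limsup_{T\to\infty}\Omega(T)/\log T=\infty$, then blowup occurs for every $p>1$.
\end{itemize}
\end{theorem}

For global existence we work in the range
\begin{equation}\label{range}
N\in\{2,3\},\qquad\text{or}\qquad N\geq4,\quad\alpha\geq0,\quad p\leq\frac{N+3}{N-1}.
\end{equation}
The second theorem tells exactly when the Strauss-type exponent is critical.

\begin{theorem}\label{T2}
Let $N\geq2$ and $\sigma N>1$, and assume {\bf(H1)} and {\bf(H2)}. If
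\begin{equation}\label{V}
\int_T^{2T}\frac{|a'(t)|}{a(t)}\,dt=o(\log T)\quad\text{as }T\to\infty,
\end{equation}
then global existence holds for all $p>p_{\rm HWY}(N,\alpha)$ satisfying \eqref{range}. If \eqref{V} fails, then there is $c>0$ such that blowup occurs for all $p<p_{\rm HWY}(N,\alpha)+c$. In particular, when $N\leq3$ or $\alpha\geq0$, one has $p_{\rm crit}=p_{\rm HWY}(N,\alpha)$ if and only if \eqref{V} holds.
\end{theorem}

To describe what replaces $p_{\rm HWY}$, let $L(z)$ be the Lyapunov exponent of Hill's equation
\begin{equation}\label{Hill}
y''(\theta)+z^2P(\theta)^2y(\theta)=0,
\end{equation}
that is, the logarithm of the spectral radius of its monodromy matrix. Under {\bf(H3)} we set
\begin{equation}\label{nu}
\nu=\frac{\kappa}{\sigma}\int_0^\infty L(z)\,\frac{dz}{z}.
\end{equation}
This number is finite, and it is positive unless $P$ is constant (Lemma \ref{L:Hill}). For $\nu\geq0$, define $p_*(\nu)=\infty$ if $\sigma N\leq1+\nu$, and otherwise
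\[
p_*(\nu)=\max\Big\{p_1,\ \frac{\sigma N+1}{\sigma N-1-\nu}\Big\},
\]
where $p_1$ is the positive root of $\gamma(N,\alpha;p)+2\nu p/\sigma=0$. The main result is the following.

\begin{theorem}\label{T3}
Let $N\geq2$ and assume {\bf(H1)}--{\bf(H3)}. Let $\nu$ be given by \eqref{nu}. Then blowup occurs for $1<p<p_*(\nu)$, and global existence holds for all $p>p_*(\nu)$ satisfying \eqref{range}. In particular,
\[
p_{\rm crit}=p_*(\nu)
\]
if $N\in\{2,3\}$, or if $N\geq4$, $\alpha\geq0$ and $p_*(\nu)<\frac{N+3}{N-1}$.
\end{theorem}

For bounded speeds these results take the following concrete form.

\begin{corollary}\label{C}
Let $b\equiv0$.
\begin{itemize}
\item[\rm(i)] Let $N=3$ and $a(t)=P(\frac\kappa2\log^\ell(e+t))$, where $\kappa,\ell>0$ and $P\in C^2(\R)$ is positive, nonconstant and $1$-periodic. Then $p_{\rm crit}=1+\sqrt2$ if $\ell<2$, and $p_{\rm crit}=\infty$ if $\ell>2$. If $\ell=2$, then
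\[
p_{\rm crit}=
\begin{cases}
\frac12\big(2+\nu+\sqrt{(2+\nu)^2+4}\,\big)&\text{if }\nu\leq\frac23,\\
4/(2-\nu)&\text{if }\frac23\leq\nu<2,\\
\infty&\text{if }\nu\geq2.
\end{cases}
\]
\item[\rm(ii)] Let $N\geq1$, and let $a$ be continuous with values in a compact subset of $(0,\infty)$. If $a$ is nonconstant and periodic or almost periodic, then blowup occurs for every $p>1$. The same is true for almost every nonconstant path of a stationary process with paths of this kind.
\end{itemize}
\end{corollary}

\begin{remark}
(i) The hypotheses of \cite[Corollary 1.3]{STW} imply {\bf(H1)}, {\bf(H2)} and \eqref{V}. Thus Theorem \ref{T2} confirms the candidate proposed there when $N\in\{2,3\}$, and when $N\geq4$ and $\alpha\geq0$.

(ii) All speeds in Corollary \ref{C}(i) satisfy the general assumptions (A1)--(A3) of \cite{STW}. Hence, under those assumptions, the size of $a$ does not determine $p_{\rm crit}$. For $N=3$, every value in $[1+\sqrt2,\infty]$ is attained by a speed uniformly as close to $1$ as we please.

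(iii) We do not decide the case $p=p_*(\nu)$ with $\nu>0$. For $N\geq4$ we prove no global existence outside the range \eqref{range}.
\end{remark}

Let us explain the idea. As in \cite{STW}, which builds on Ikeda--Sobajima--Wakasa \cite{ISW} and on \cite{YZ}, we use the conserved quantity associated with a positive linear solution $m_\lambda(t)\phi(\lambda x)$, where $\Delta\phi=\phi$ and $m_\lambda''=\lambda^2a^2m_\lambda$ (if $b\equiv0$). In place of an approximation of $m_\lambda$ we use the exact formula
\[
m_\lambda=\text{const}\cdot r_\lambda^{-1/2}e^{-\lambda A-K_\lambda},\qquad
r_\lambda=-\frac{m_\lambda'}{\lambda m_\lambda},\qquad
K_\lambda'=\frac{\lambda(r_\lambda-a)^2}{2r_\lambda}\geq0.
\]
It shows that any departure from the Liouville--Green form makes the test function smaller on the light cone, and therefore forces the solution to be larger. The quantity $K_\lambda$ and its comparison with sums of variances are close in spirit to the entropy of a string in Bessonov--Denisov \cite{BD}.

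Under {\bf(H2)} the function $K_\lambda$ is bounded for each fixed $\lambda$, so it is essential to let $\lambda\to0$. Under {\bf(H3)} we then gain a factor $t^\nu$. On the other hand, a Fourier mode which crosses the instability intervals of \eqref{Hill} is amplified by at most a power of $t$. The Poisson formula for $L$ shows that the two powers are equal, which is why the test function method is sharp.

Section \ref{S2} contains the estimates for ordinary differential equations. The blowup statements are proved in Section \ref{S3}, and global existence in Section \ref{S4}. We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ if also $Y\lesssim X$.

\section{Preliminaries}\label{S2}

We first remove the damping. In the time variable $\tilde t=\int_0^te^{-B(r)}\,dr$, the equation has speed $\tilde a=e^Ba$, no damping, and right-hand side $e^{2B}|u|^p$. The light cone and the data are unchanged, and $d\tilde t/dt$ has a positive finite limit. Hence {\bf(H1)}, {\bf(H2)} and the validity or failure of \eqref{V} are preserved. Condition {\bf(H3)} is preserved with the same $\kappa$ and a constant multiple of $P$, which does not alter \eqref{nu}. Dropping the tildes, we consider from now on
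\begin{equation}\label{P2}
\pa_t^2u-a(t)^2\Delta u=h(t)|u|^p,\qquad h\asymp1.
\end{equation}
Assumption {\bf(H1)} is always in force.

\begin{lemma}\label{L:m}
Let $0<\lambda\leq1$ and $\tau=\lambda^{-1/\sigma}$. There is a positive solution $m_\lambda$ of $m''=\lambda^2a^2m$ on $[0,\infty)$ with the following properties, uniformly in $\lambda$.
\begin{itemize}
\item[\rm(i)] $1\leq m_\lambda\lesssim1$ on $[0,\tau]$, and $m_\lambda'(0)\to0$ as $\lambda\to0$.
\item[\rm(ii)] For $t\geq\tau$, the function $r=-m_\lambda'/(\lambda m_\lambda)$ satisfies $r\asymp t^\alpha$, and
\[
|m_\lambda'(t)|+\frac{m_\lambda(t)}{t}\lesssim\lambda(\tau t)^{\alpha/2}e^{-\lambda A(t)-K_\lambda(t)},\qquad
K_\lambda(t)=\frac\lambda2\int_\tau^t\frac{(r-a)^2}{r}\,dt'.
\]
\item[\rm(iii)] Let $I\subset[\tau,\infty)$ be an interval on which $t\asymp T$, with $\lambda T^\alpha|I|\lesssim1$. Then the increment of $K_\lambda$ over $I$ is $\gtrsim\lambda T^{-\alpha}|I|\var_I(a)$.
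\end{itemize}
\end{lemma}

\begin{proof}
Consider the Riccati equation
\begin{equation}\label{Ric}
r'=\lambda(r^2-a^2).
\end{equation}
For $t\geq\tau$ we have $\lambda t^\sigma\geq1$. Hence the region $ct^\alpha\leq r\leq Ct^\alpha$ is invariant backward in time if $c$ is small and $C$ is large. Solving backward from times tending to infinity and taking a convergent subsequence, we obtain a solution in this region on $[\tau,\infty)$. Put $m_\lambda=\exp(-\lambda\int_\tau^tr)$, and extend it to $[0,\tau]$ by
\[
m_\lambda(t)=1+\lambda r(\tau)(\tau-t)+\lambda^2\int_t^\tau(t'-t)a(t')^2m_\lambda(t')\,dt'.
\]
We have $\lambda r(\tau)\asymp1/\tau$, $\lambda^2\int_0^\tau ta^2\,dt\lesssim1$, and $\lambda^2\int_0^\tau a^2\,dt\to0$ as $\lambda\to0$. So (i) follows from Gronwall's inequality.

By \eqref{Ric},
\[
\big(\log(rm_\lambda^2)\big)'=-\lambda\frac{r^2+a^2}{r}=-2\lambda a-2K_\lambda'.
\]
Since $\lambda A(\tau)\lesssim1$, this gives $m_\lambda\lesssim(\tau/t)^{\alpha/2}e^{-\lambda A-K_\lambda}$. Together with $1/t\leq\lambda t^\alpha\asymp\lambda r$, this proves (ii).

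Finally, \eqref{Ric} shows that the oscillation of $r$ on $I$ is $\lesssim\lambda T^\alpha\int_I|r-a|\lesssim|I|^{-1}\int_I|r-a|$. Therefore $\var_I(a)\lesssim|I|^{-1}\int_I|r-a|^2$, which yields (iii).
\end{proof}

The next lemma connects real and imaginary frequencies. Representations of the Lyapunov exponent by a Poisson integral are classical; see for instance Marchenko--Ostrovskii \cite{MO}. Let $\langle\cdot\rangle$ denote the mean over a period.

\begin{lemma}\label{L:Hill}
For $z>0$ the equation $\varrho'=z(\varrho^2-P^2)$ has a unique positive $1$-periodic solution $\varrho_z$, which depends continuously on $z$. With $H(z)=\frac z2\langle(\varrho_z-P)^2/\varrho_z\rangle$, one has
\[
\int_0^\infty H(z)\,\frac{dz}{z}=\int_0^\infty L(z)\,\frac{dz}{z}<\infty.
\]
These integrals vanish only if $P$ is constant.
\end{lemma}

\begin{proof}
The backward flow preserves $[\min P,\max P]$, so a periodic solution exists. If $v'=cv+F$ on $[\theta,\theta+l]$ and $c\geq c_0>0$, then
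\begin{equation}\label{contr}
|v(\theta)|\leq e^{-c_0l}|v(\theta+l)|+c_0^{-1}\sup|F|.
\end{equation}
Applied to differences of solutions, this gives uniqueness and continuity. Applied to $\varrho_z-P$, it gives $|\varrho_z-P|\lesssim1/z$. Thus $H(z)\lesssim\min\{z,1/z\}$. If $H(z)=0$, then $\varrho_z=P$ and hence $P'=0$.

The function $\exp(-z\int\varrho_z)$ solves \eqref{Hill} with $z$ replaced by $iz$, so $L(iz)=z\langle\varrho_z\rangle$. From $\langle\varrho_z'/\varrho_z\rangle=0$ we get $\langle P^2/\varrho_z\rangle=\langle\varrho_z\rangle$. Consequently
\[
H(z)=L(iz)-z\langle P\rangle.
\]
If \eqref{Hill} has a Floquet multiplier of modulus one, then the corresponding solution satisfies $\langle|y'|^2\rangle=z^2\langle P^2|y|^2\rangle$, and $z$ is real. So $L$ is positive and harmonic in the upper half-plane. It is continuous up to the real axis and even, and $L(iz)/z\to\langle P\rangle$ as $z\to\infty$. The Herglotz representation therefore reads
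\[
H(z)=\frac2\pi\int_0^\infty\frac{zL(x)}{x^2+z^2}\,dx.
\]
It remains to integrate against $dz/z$.
\end{proof}

Under {\bf(H3)} we use the slow variable
\begin{equation}\label{z}
z=z(t)=\frac{\lambda t^\sigma}{\kappa\log\tau},\qquad\tau=\lambda^{-1/\sigma}.
\end{equation}
Fix $l>1$. In the window $1/l\leq z\leq l$, the time $t$ varies by a bounded factor and $\log t/\log\tau\to1$ as $\lambda\to0$. Hence, uniformly in the window,
\begin{equation}\label{dtheta}
\lambda t^\alpha\,dt=(1+o(1))\,z\,d\theta,\qquad
d\theta=(1+o(1))\,\frac\kappa\sigma\log\tau\,\frac{dz}{z}.
\end{equation}
In particular, $z$ changes by $o(1)$ on any $\theta$-interval of fixed length.

\begin{lemma}\label{L:K}
Assume {\bf(H3)}. Then for every $\delta>0$,
\[
\liminf_{\lambda\to0}\frac{K_\lambda(\tau^{1+\delta})}{\log\tau}\geq\nu.
\]
\end{lemma}

\begin{proof}
For small $\lambda$ the window lies in $[\tau,\tau^{1+\delta}]$. There the function $\varrho=t^{-\alpha}r\asymp1$ satisfies $d\varrho/d\theta=z(\varrho^2-P^2)+o(1)$. We freeze $z$ on a $\theta$-interval of large fixed length and apply \eqref{contr} to $\varrho-\varrho_z$. As the length is arbitrary, $\varrho-\varrho_z=o(1)$ uniformly in the window. Thus the increment of $K_\lambda$ over each period in the window is $H(z)+o(1)$. By \eqref{dtheta}, the increment over the whole window is
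\[
\frac\kappa\sigma\log\tau\Big(\int_{1/l}^lH(z)\,\frac{dz}{z}+o(1)\Big).
\]
Let $l\to\infty$ and use Lemma \ref{L:Hill}.
\end{proof}

We turn to real frequencies. Under {\bf(H2)}, the Liouville transform $s=1+r_0+A(t)$, $w=a^{1/2}u$ takes \eqref{P2} to
\begin{equation}\label{P3}
\pa_s^2w-\Delta w+V(s)w=c(s)|w|^p,
\end{equation}
where $V=a^{-3/2}(a^{-1/2})''$ and $c=ha^{-(p+3)/2}$. Since $s\asymp(1+t)^\sigma$, we have
\begin{equation}\label{Vc}
a\asymp s^\mu,\qquad|V(s)|\lesssim s^{-2}\log^2(es),\qquad c(s)\asymp s^{-\mu(p+3)/2}.
\end{equation}
Let $E(t,t',\xi)$ be the solution of $y''+\xi^2a^2y=0$ with $y(t')=0$ and $y'(t')=1$. The division into zones in the next proof follows \cite{RY,RS}; the new point is the precise exponent in the middle zone.

\begin{lemma}\label{L:E}
Assume {\bf(H2)}, and either {\bf(H3)} or \eqref{V}. In the latter case put $\nu=0$. Then for every $\delta>0$,
\[
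|E(t,t',\xi)|\leq C_\delta(1+t)^{1+\nu+\delta},\qquad0\leq t'\leq t,\quad\xi\in\R.
\]
\end{lemma}

\begin{proof}
We may take $\xi>0$. Let $y=E(\cdot,t',\xi)$ and $w=a^{1/2}y$. The quantity $(\xi^2w^2+w_s^2)^{1/2}$ grows at most by the factor
\begin{equation}\label{WKB}
\exp\Big(\xi^{-1}\int|V|\,ds\Big).
\end{equation}
For $\xi$ bounded away from zero this gives $|y(t)|\lesssim(a(t)a(t'))^{-1/2}\lesssim1+t$.

Let $\xi$ be small. Define $\tau$ and $z$ by \eqref{z} with $\lambda=\xi$, taking $\kappa=1$ in the case \eqref{V}. For $t\leq\tau$, Gronwall's inequality and $\xi^2\int_0^\tau ta^2\,dt\lesssim1$ give $|y|\lesssim t$ and $|y'|\lesssim1$. So, with $t_0=\max\{t',\tau\}$, the vector $X=(\xi t^{\alpha/2}y,\,t^{-\alpha/2}y')$ satisfies $|X(t_0)|\lesssim t_0^{-\alpha/2}$. It suffices to show that
\begin{equation}\label{X}
|X(t)|\lesssim\tau^{\nu+\delta}|X(t_0)|,\qquad t\geq t_0,
\end{equation}
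because $\xi^{-1}(tt_0)^{-\alpha/2}=\tau^\sigma(tt_0)^{-\alpha/2}\leq t$.

Fix a large $l$. In the zone $t\geq\tau$, $z\leq1/l$, we have $|X'|\lesssim\xi t^\alpha|X|$, so $|X|$ grows at most by $\tau^{C/l}$. In the zone $z\geq l$, we have $|a'|\lesssim\xi a^2$ and hence $|X|\asymp\xi|w|+|w_s|$. By \eqref{Vc} and \eqref{WKB}, the growth there is at most $C\tau^{C/l}$. These constants do not depend on $l$ once $\xi$ is small enough.

There remains the window $1/l\leq z\leq l$. The logarithmic derivative of $\xi^2ay^2+a^{-1}(y')^2\asymp|X|^2$ is at most $|a'|/a$. Under \eqref{V}, the growth in the window is therefore $\tau^{o(1)}$. Under {\bf(H3)},
\[
\frac{dX}{d\theta}=\left[\begin{pmatrix}0&z\\-zP(\theta)^2&0\end{pmatrix}+o(1)\right]X.
\]
For frozen $z$, the propagator of the principal part over $j$ periods has norm at most $C_lje^{jL(z)}$. For fixed $j$ and small $\xi$, the true propagator has norm at most twice this. We divide the window into blocks of $j$ periods and use \eqref{dtheta}. The logarithm of the growth over any subinterval of the window is then at most
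\[
\Big(\nu+o(1)+C_l'\,\frac{\log(2C_lj)}{j}\Big)\log\tau+C_{l,j}.
\]
Choosing first $l$ and then $j$ large, we obtain \eqref{X}.
\end{proof}

\section{Blowup via a family of conserved quantities}\label{S3}

In this section we suppose that $u$ is a global weak solution of \eqref{P2} with $(f,g)\neq(0,0)$ and $\int g\,dx\geq0$. In particular $u\not\equiv0$. Put $n=(N-1)/2$ and
\begin{gather*}
Y(T)=\int_0^T\!\!\int_{\R^N}h|u|^p\,dx\,dt,\\
e_1=1+\sigma(N-1)-\frac p2(\sigma N-1),\qquad e_2=\sigma N-\frac{p+1}{p-1}.
\end{gather*}
A direct computation gives
\begin{equation}\label{e12}
(p-1)(e_1-e_2)=\frac\sigma2\,\gamma(N,\alpha;p).
\end{equation}

\begin{proposition}\label{P:Y}
For $T\geq1$ one has
\begin{equation}\label{up}
Y(T)\lesssim T^{e_2}.
\end{equation}
Moreover, with $\lambda=\tau^{-\sigma}$, let
\[
Z(\tau,T)=Y(\tau)^p\,\tau^{-(p-1)e_2}\Big(\frac T\tau\Big)^{e_1}e^{pK_\lambda(T)}.
\]
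Then there is $\tau_0\geq1$ with $Y(\tau_0)>0$ such that, for $T\geq\tau\geq\tau_0$,
\begin{equation}\label{low}
Z(\tau,T)\lesssim Y(2T),\qquad\int_{\tau_0}^TZ(\tau,T)\,\frac{d\tau}{\tau}\lesssim Y(2T).
\end{equation}
\end{proposition}

\begin{proof}
Because of the support condition, test functions need no cut-off in $x$. Fix a smooth $\eta$ with $0\leq\eta\leq1$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Let $p'=p/(p-1)$. The choice $\psi=\eta(t/T)^{2p'}$ gives, as in \cite{STW},
\[
\iint h|u|^p\psi\leq\iint u\,\pa_t^2\psi\lesssim T^{-2+(1+\sigma N)/p'}\Big(\iint|u|^p\psi\Big)^{1/p}.
\]
This proves \eqref{up}.

Let $\phi(x)$ be the mean of $e^{x\cdot\omega}$ over $\omega\in S^{N-1}$. Then $\Delta\phi=\phi$, $\phi(0)=1$ and $1\leq\phi\lesssim(1+|x|)^{-n}e^{|x|}$. The choice $\psi=\eta(t/T)m_\lambda(t)\phi(\lambda x)$ gives
\begin{multline}\label{id}
\ep\int\big(m_\lambda(0)g-m_\lambda'(0)f\big)\phi(\lambda x)\,dx+\iint h|u|^p\psi\,dx\,dt\\
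=\iint u\Big(\frac2T\eta'\Big(\frac tT\Big)m_\lambda'+\frac1{T^2}\eta''\Big(\frac tT\Big)m_\lambda\Big)\phi(\lambda x)\,dx\,dt.
\end{multline}
By Lemma \ref{L:m}(i), the first term on the left is at least $-o(1)$ as $\lambda\to0$, and the second is at least $Y(\tau)$. Since $u\not\equiv0$, the left-hand side is at least $Y(\tau)/2>0$ for all $\tau\geq\tau_0$, if $\tau_0$ is large.

For $T\leq t\leq2T$ and $|x|=r_0+A(t)-z$ with $z\geq0$, we have
\[
e^{-\lambda A(t)}\phi(\lambda x)\lesssim(\lambda T^\sigma)^{-n}e^{-\lambda z/2},
\]
as one sees by treating $|x|\geq A(t)/2$ and $|x|<A(t)/2$ separately. Put
\[
U(z)=\int_T^{2T}\!\!\int_{|x|=r_0+A(t)-z}|u|\,dS\,dt,\qquad
\widehat U(\lambda)=\int_0^\infty U(z)e^{-\lambda z/2}\,dz.
\]
Then \eqref{id}, Lemma \ref{L:m}(ii) and the monotonicity of $K_\lambda$ yield
\[
Y(\tau)\lesssim T^{-1}\lambda(\tau T)^{\alpha/2}(\lambda T^\sigma)^{-n}e^{-K_\lambda(T)}\,\widehat U(\lambda).
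\]
After taking $p$-th powers, this becomes
\[
Z(\tau,T)\lesssim T^{-(p-1)(1+2n\sigma)}\lambda^{p-1}\widehat U(\lambda)^p.
\]
By H\"older's inequality,
\[
\lambda^{p-1}\widehat U(\lambda)^p\lesssim\|U\|_{L^p}^p\lesssim T^{(p-1)(1+2n\sigma)}Y(2T).
\]
This is the first estimate in \eqref{low}. The second follows in the same way from Hardy's inequality $\int_0^\infty\lambda^{p-2}\widehat U(\lambda)^p\,d\lambda\lesssim\|U\|_{L^p}^p$. The latter is Minkowski's inequality applied to $\lambda\widehat U(\lambda)=\int_0^\infty U(z/\lambda)e^{-z/2}\,dz$.
\end{proof}

Taking $\tau=\tau_0$ in \eqref{low}, we find for large $T$ that
\begin{equation}\label{first}
Y(T)\gtrsim T^{\max\{e_1,0\}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By \eqref{up} and \eqref{first}, $e_1\leq e_2$. If $e_1=e_2$, then \eqref{first} gives $Z(\tau,T)\gtrsim T^{e_2}$. The second estimate in \eqref{low} now yields $Y(2T)\gtrsim T^{e_2}\log T$, contrary to \eqref{up}. Hence $\gamma(N,\alpha;p)<0$ by \eqref{e12}.

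(ii) Take a sequence of times $T\to\infty$ with $\Omega(T)/\log T\to\infty$, and partitions attaining $\Omega(T)$. Since $\Omega(T)\lesssim J$, we have $J\to\infty$. After the change of time in Section \ref{S2}, the intervals lie in $[T/C,CT]$ and have lengths $\asymp T/J$. The variance of the original speed on $I_j$ is bounded by a constant times the sum of the variance of the new speed and $T^{2\alpha}(\int_{I_j}|b|)^2$. The latter terms add up to $O(T^{2\alpha})$.

Choose $\lambda=\tau_0^{-\sigma}JT^{-\sigma}$, so that eventually $\tau_0\leq\tau\leq T/C$. Lemma \ref{L:m}(iii) gives $\Omega(T)\lesssim1+K_\lambda(CT)$. But \eqref{up} and \eqref{low} imply $K_\lambda(CT)\lesssim\log T$, a contradiction.
\end{proof}

\begin{proof}[Proof of the blowup part of Theorem \ref{T2}]
On any interval $I$,
\[
\int_I|a'|\,dt\lesssim|I|^2\sup_I|a''|+\var_I(a)^{1/2}.
\]
Summing over the partition of $[T,2T]$ into $J$ equal parts and using {\bf(H2)}, we get
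\[
\int_T^{2T}\frac{|a'|}{a}\,dt\lesssim\frac{\log^2T}{J}+\Big(JT^{-2\alpha}\sum_j\var_{I_j}(a)\Big)^{1/2}.
\]
Suppose that \eqref{V} fails, and take $J=\lceil l\log T\rceil$ with a large fixed $l$. Then $T^{-2\alpha}\sum_j\var_{I_j}(a)\gtrsim\log T$ along a sequence $T\to\infty$. Choose $\lambda=JT^{-\sigma}$, so that $\tau=T^{1-o(1)}$. By Lemma \ref{L:m}(iii), $K_\lambda(2T)\geq c_1\log T$, where $c_1>0$ depends only on the coefficients. Now \eqref{low}, \eqref{first} and \eqref{up} give
\[
pe_1-(p-1)e_2+pc_1\leq e_2,\qquad\text{that is,}\qquad e_1-e_2\leq-c_1.
\]
By \eqref{e12}, this forces $p\geq p_{\rm HWY}(N,\alpha)+c$ for some $c>0$ depending only on $N$ and the coefficients.
\end{proof}

\begin{proof}[Proof of the blowup part of Theorem \ref{T3}]
Let $y=\liminf_{T\to\infty}\log Y(T)/\log T$. Then $\max\{e_1,0\}\leq y\leq e_2$. We apply \eqref{low} with $T=\tau^{1+\delta}$, take logarithms, divide by $\log\tau$, and use Lemma \ref{L:K}. This gives
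\[
(1+\delta)y\geq py-(p-1)e_2+\delta e_1+p\nu.
\]
Letting $\delta\to0$, we obtain $(p-1)(\max\{e_1,0\}-e_2)+p\nu\leq0$. By \eqref{e12}, this means
\begin{equation}\label{two}
\gamma(N,\alpha;p)+\frac{2\nu p}{\sigma}\leq0\qquad\text{and}\qquad p+1+p\nu-\sigma N(p-1)\leq0.
\end{equation}
These two inequalities say precisely that $p\geq p_*(\nu)$.
\end{proof}

\section{Global existence via weighted estimates}\label{S4}

Throughout this section we assume the hypotheses of Lemma \ref{L:E}, the condition \eqref{range}, and $p>p_*(\nu)$. Thus both inequalities in \eqref{two} are strict. This covers Theorem \ref{T2}, since $p_*(0)=p_{\rm HWY}(N,\alpha)$. Indeed, at $p=\frac{\sigma N+1}{\sigma N-1}$ one has $e_2=0$ and $e_1=\sigma(N-1)-\frac1{p-1}\geq\frac12$, so $\gamma(N,\alpha;p)>0$ there.

We solve \eqref{P3} for $s\geq s_0=1+r_0$. Sources and solutions are supported in $\{d\geq1\}$, where $d=s-|x|$, and all weighted norms are taken over this set. Put $q=\infty$ if $N\leq3$ and $q=p+1$ if $N\geq4$, and let $q'$ be its conjugate exponent. With $n=(N-1)/2$ as before, define
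\[
\nu'=\frac\nu\sigma,\qquad k=n-\frac Nq,\qquad\beta=\frac1p-\frac1q,\qquad
\zeta=\max\Big\{0,\ \frac1p+\nu'-n-\frac\mu2\Big\}.
\]
Then $0<\beta<1$ and $0<k+1/q\leq1$, with equality only for $N=3$. For $N\geq4$, \eqref{range} gives $k\leq1/q$. We shall use $p>p_*(\nu)$ in the form
\begin{equation}\label{super}
\nu'+\frac1p+(p-1)\zeta-\frac{\mu(p+3)}2-n(p-1)+1<0.
\end{equation}
To check this, note that the left-hand side is the first expression in \eqref{two} divided by $2p$ if $\zeta=0$, and the second one divided by $\sigma$ if $\zeta>0$.

We write $X\lessapprox Y$ if $X\leq C_\delta s^\delta Y$ for every $\delta>0$. Here $s$ is always the time of observation and $s'\leq s$ is the time of the source. We put $D=s-s'$ and let $S$ be the power of two with $S\leq s'<2S$.

Let $\E(s,s',\xi)=(a(t)a(t'))^{1/2}E(t,t',\xi)$. This is the solution of $w''+(\xi^2+V)w=0$ with data $(0,1)$ at $s'$. Lemma \ref{L:E} and \eqref{Vc} give
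\begin{equation}\label{Ebd}
\sup_{\xi\in\R}|\E(s,s',\xi)|\lessapprox s^{1+\nu'}(S/s)^{\mu/2}.
\end{equation}
Our first step is to write $\E$ as a superposition of free waves. For $\lambda\in2^{\mathbb Z}$, put $\rho=\max\{S,1/\lambda\}$ and
\[
(\E_\lambda,\,M_\lambda)=
\begin{cases}
\big(\E-\xi^{-1}\sin(D\xi),\ S^{\nu'}(\lambda S)^{-1}\big)&\text{if }\lambda S\geq1,\\
\big(\E,\ S^{\nu'}(\lambda S)^{\mu/2-\nu'}\big)&\text{if }\lambda S<1.
\end{cases}
\]
Let $\Pi_l(r)=l/(l^2+r^2)$, and note that $\Pi_l*\Pi_{l'}=\pi\Pi_{l+l'}\leq2\pi\Pi_{\max\{l,l'\}}$.

\begin{lemma}\label{L:rep}
For $\lambda\geq1/s$ there are functions $v_\pm$, depending on $\lambda,s,s'$, such that for $\lambda/2\leq\xi\leq2\lambda$,
\[
\E_\lambda(s,s',\xi)=\frac1\lambda\sum_\pm\int_\R e^{\pm i(D+r)\xi}v_\pm(r)\,dr,\qquad
|v_\pm|\lessapprox M_\lambda(\Pi_{1/\lambda}+\Pi_\rho).
\]
\end{lemma}

\begin{proof}
Say that a function of $\xi$ is {\it dominated} by an even function $Q\geq0$ if on $[\lambda/2,2\lambda]$ it equals $\int e^{ir\xi}v(r)\,dr$ with $|v|\leq Q$. Products are dominated by convolutions. A function whose derivatives of order $j\leq2$ are bounded by $\lambda^{-j}$ on $[\lambda/4,4\lambda]$ is dominated by $C\Pi_{1/\lambda}$.

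Let $\Lambda=C_0\log^2(es)$ with $C_0$ large, and $s_1=\max\{s',\Lambda/\lambda\}$. For $s_1\leq y\leq s$ we write
\[
\E(y)=\sum_\pm c_\pm(y)e^{\pm i(y-s_1)\xi},\qquad
\pa_y\E(y)=\sum_\pm\pm i\xi c_\pm(y)e^{\pm i(y-s_1)\xi}.
\]
Then
\[
c_\pm'=\pm\frac{iV(y)}{2\xi}\big(c_\pm+c_\mp e^{\mp2i(y-s_1)\xi}\big).
\]
The $j$-th term in the iteration series for the propagator of this system is dominated, entry by entry, by the $j$-fold convolution power of
\[
Q(r)=\frac C\lambda\int_{s_1}^s|V(y)|\sum_{\iota=0,\pm2}\Pi_{1/\lambda}\big(r+\iota(y-s_1)\big)\,dy
\leq\frac{C'}{C_0}\,\frac{\Lambda}{\lambda s_1}\big(\Pi_{1/\lambda}+\Pi_{s_1}\big)(r).
\]
Here we used \eqref{Vc}. As $\Lambda\leq\lambda s_1$, the series converges for large $C_0$. The propagator from $s_1$ to $s$, minus the identity, is thus dominated by
\begin{equation}\label{Born}
C\Lambda(\lambda s_1)^{-1}(\Pi_{1/\lambda}+\Pi_{s_1}).
\end{equation}
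If $s_1=s'$, then $\lambda S\geq1$ and $c_\pm(s_1)=\pm1/(2i\xi)$, and the lemma follows.

Suppose that $s_1=\Lambda/\lambda>s'$, and put $M=\lambda^{-\nu'}(\lambda S)^{\mu/2}$. For $s'\leq y\leq2s_1$, the function $\E(y,s',\cdot)$ is entire of exponential type at most $y$. By \eqref{Ebd}, $\mu<1$ and Bernstein's inequality,
\[
|\pa_\xi^j\E(y,s',\xi)|\lessapprox M\lambda^{-1-j},\qquad j\leq2.
\]
Taylor's formula on $[s_1,2s_1]$ and the equation for $\E$ then give $|\pa_\xi^j\pa_y\E(s_1,s',\xi)|\lessapprox M\lambda^{-j}$ for $\xi\asymp\lambda$. Factors $e^{ir\xi}$ with $|r|\leq s_1$ cost only powers of $\Lambda$, and $\Pi_{s_1}\lessapprox\Pi_{1/\lambda}$. Hence $\E$ has the stated representation with $|v_\pm|\lessapprox M\Pi_{1/\lambda}$. This is immediate if $s\leq s_1$, and follows from \eqref{Born} otherwise.

This proves the lemma when $\lambda S<1$. When $1\leq\lambda S\leq\Lambda$, we have $1+M\lessapprox M_\lambda$, so the term $\xi^{-1}\sin(D\xi)$ may be subtracted.
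\end{proof}

Next we show that the full propagator differs from a truncated free one by an operator with good weighted bounds. Put
\[
\mathcal R(s,s')=\E(s,s',|\nabla|)-\mathbf 1_{\{d\leq16S\}}\frac{\sin(D|\nabla|)}{|\nabla|}.
\]

\begin{lemma}\label{L:R}
Let $G$ be bounded and supported in $\{|y|\leq s'-1\}$, and put $\|G\|_*=\|(s'-|y|)^{1/q}G\|_{L^{q'}}$. If $N\neq3$, then
\begin{equation}\label{R}
\|d^\beta\mathcal R(s,s')G\|_{L^q_x}\lessapprox S^{\nu'+\beta-k}(s/S)^\zeta D^{-k-1/q}\|G\|_*.
\end{equation}
If $N=3$, then for every fixed $M\geq1$ the same holds with $D$ replaced by $D+s^{-M}$ and with $s^{2+\nu'-M}\|G\|_{L^\infty}$ added to the right-hand side.
\end{lemma}

\begin{proof}
{\it Step 1. Half waves.}
Let $U_\lambda(t)=\lambda^{-1}e^{it|\nabla|}\chi(|\nabla|/\lambda)$, where $\chi$ is any fixed smooth function supported in $[1/2,2]$. By stationary phase, its kernel is bounded for every $j$ by
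\begin{equation}\label{ker}
C_j\lambda^{N-1}(1+\lambda|t|)^{-n}\big(1+\lambda\big||x|-|t|\big|\big)^{-j}.
\end{equation}
Interpolation with the $L^2$ bound gives
\[
\|U_\lambda(t)\|_{L^{q'}\to L^q}\lesssim\lambda^{k-1/q}(|t|+1/\lambda)^{-k-1/q}.
\]
We may first apply to $G$ a smooth cut-off to frequencies $\asymp\lambda$. On functions supported in a shell of thickness $z$ and radius at most $2S$, such a cut-off has norm $\lesssim1$ in $L^1$ and $\lesssim\lambda z\min\{1,\lambda S\}^{2n}$ in $L^\infty$. We interpolate and sum over the $O(\log(2S))$ dyadic shells $s'-|y|\asymp z$. The result is
\begin{equation}\label{Ua}
\|U_\lambda(t)G\|_{L^q}\lessapprox J_\lambda(t):=\lambda^k\min\{1,\lambda S\}^{2n/q}(|t|+1/\lambda)^{-k-1/q}\|G\|_*.
\end{equation}

Now let $t=\pm(D+r)$ and $16(\rho+|r|)\leq z\leq s$. If $z\leq d\leq2z$ and $|y|\leq s'$, then $|t|-|x-y|\geq z/2$ and $|t|\asymp s$. This set of points $x$ has volume $\lesssim s^{2n}z$, and $\|G\|_{L^1}\lessapprox S^{2n/q}\|G\|_*$. So \eqref{ker} gives
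\begin{equation}\label{Ub}
\|U_\lambda(t)G\|_{L^q(z\leq d\leq2z)}\lessapprox(\lambda z)^{-3}J_\lambda(t).
\end{equation}
Combining \eqref{Ua} and \eqref{Ub}, we obtain
\begin{equation}\label{Uc}
\|d^\beta U_\lambda(\pm(D+r))G\|_{L^q}\lessapprox(\rho+|r|)^\beta J_\lambda(D+r).
\end{equation}

{\it Step 2. Frequencies $\lambda\geq1/s$.}
Take a dyadic partition of unity $\chi_\lambda=\chi(|\nabla|/\lambda)$. Then
\begin{align*}
\mathcal R={}&\sum_{\lambda\geq1/s}\E_\lambda\chi_\lambda+\E\sum_{\lambda<1/s}\chi_\lambda\\
&+\Big(\mathbf 1_{\{d>16S\}}\sum_{\lambda\geq1/S}\chi_\lambda-\mathbf 1_{\{d\leq16S\}}\sum_{\lambda<1/S}\chi_\lambda\Big)\frac{\sin(D|\nabla|)}{|\nabla|}.
\end{align*}
Let $N\neq3$. For $l\in\{1/\lambda,\rho\}$ we have
\begin{equation}\label{rint}
\int_\R\Pi_l(r)(\rho+|r|)^\beta J_\lambda(D+r)\,dr\lesssim\rho^\beta J_\lambda(D).
\end{equation}
On $|D+r|\geq D/2$ this follows from $\beta<1$. On the complement it follows from $\Pi_l(r)(\rho+|r|)^\beta\lesssim\rho^\beta(D+1/\lambda)^{-1}$ and $k+1/q<1$. By Lemma \ref{L:rep} and \eqref{Uc},
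\[
\|d^\beta\E_\lambda\chi_\lambda G\|_{L^q}\lessapprox S^{\nu'+\beta-k}(D+1/\lambda)^{-k-1/q}\|G\|_*\times
\begin{cases}
(\lambda S)^{k-1}&\text{if }\lambda S\geq1,\\
(\lambda S)^{n+\mu/2-\nu'-1/p}&\text{if }\lambda S<1.
\end{cases}
\]
Since $k<1$, the sum over $\lambda\geq1/s$ obeys \eqref{R}.

If $N=3$, then $k=1$ and \eqref{rint} holds with an extra factor $\log(2+\lambda s)$. The $O(\log(2s))$ terms with $\lambda\leq s^M$ give the modified form of \eqref{R}. For $\lambda>s^M$, we note that the integral of \eqref{ker} over $|x|\leq2s$ is $\lesssim s$, uniformly in $t$. These terms therefore contribute
\[
\lessapprox s^2\sum_{\lambda>s^M}M_\lambda\|G\|_{L^\infty}\lesssim s^{2+\nu'-M}\|G\|_{L^\infty}.
\]

{\it Step 3. The other terms.}
By \eqref{Ebd}, the kernel of $\E\sum_{\lambda<1/s}\chi_\lambda$ is $\lessapprox s^{1-N+\nu'}(S/s)^{\mu/2}$. This term contributes
\begin{multline*}
\lessapprox s^{\beta+N/q+1-N+\nu'}(S/s)^{\mu/2}S^{2n/q}\|G\|_*\\
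=S^{\nu'+\beta-k}(s/S)^{1/p+\nu'-n-\mu/2}s^{-k-1/q}\|G\|_*.
\end{multline*}
For the free part on $\{d>16S\}$, we use \eqref{Ub} with $r=0$. Summing over $\lambda\geq1/S$ and dyadic $z\geq16S$ gives $S^{\beta-k}s^{-k-1/q}\|G\|_*$. For the free part on $\{d\leq16S\}$, we use \eqref{Ua} and $k+2n/q=n-1/q>0$. Summing over $\lambda<1/S$ gives $S^{\beta-k}(D+S)^{-k-1/q}\|G\|_*$. All three bounds are at most the right-hand side of \eqref{R}, also in its modified form.
\end{proof}

For $N\geq4$ we need the weighted Strichartz estimate of \cite[Theorem 1.2]{GLS}. Let $F$ vanish for $s-|x|<1$, and let $w$ be the forward solution of $\pa_s^2w-\Delta w=F$. If $2\leq q\leq\frac{2(N+1)}{N-1}$, $\gamma_1<\frac{N-1}2-\frac Nq$ and $\gamma_2>\frac1q$, then
\begin{equation}\label{GLS}
\|(s^2-|x|^2)^{\gamma_1}w\|_{L^q_{x,s}}\lesssim\|(s^2-|x|^2)^{\gamma_2}F\|_{L^{q'}_{x,s}}.
\end{equation}
For $N\leq3$ we use weighted supremum norms, as in \cite{J,G}. Define
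\[
\mathcal GF(s)=\int_{s_0}^s\E(s,s',|\nabla|)F(s')\,ds',\qquad
\|w\|_{X_\delta}=\|s^{k-\zeta-\delta}d^\beta w\|_{L^q_{x,s}}.
\]
By finite speed of propagation, $\mathcal G$ preserves the support condition $d\geq1$.

\begin{proposition}\label{P:lin}
Let $\delta>0$ and $k_1=1/q+\max\{0,\nu'+\beta-k\}$. Then
\[
\|\mathcal GF\|_{X_\delta}\lesssim
\begin{cases}
\|s^{k_1-\zeta+\delta}d^{1/q}F\|_{L^{q'}_{x,s}}&\text{if }N\geq4,\\
\|s^{n+1+\beta+\nu'-\zeta}d\,F\|_{L^\infty_{x,s}}&\text{if }N=2,3.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $F_S$ be the restriction of $F$ to $S\leq s'<2S$, and let $w_S$ be the forward solution of $\pa_s^2w-\Delta w=F_S$. Then
\[
\mathcal GF_S=\mathbf 1_{\{d\leq16S\}}w_S+\int_{s_0}^s\mathcal R(s,s')F_S(s')\,ds'.
\]

Let $N\geq4$; by density we may take $F$ bounded. We apply \eqref{GLS} with $\gamma_1=k-\delta/8$ and $\gamma_2=1/q+\delta/8$. Since $s\geq S$ and $1\leq d\leq16S$ on the support of the first term,
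\[
\|\mathbf 1_{\{d\leq16S\}}w_S\|_{X_\delta}\lesssim S^{1/q+\max\{0,\beta-k\}-\zeta+\delta/2}\|d^{1/q}F_S\|_{L^{q'}}.
\]
For the second term we use \eqref{R}. When $s\geq4S$, we have $D\asymp s$ and apply H\"older's inequality in $s'$. When $s\leq4S$, we have $D^{-k-1/q}\lesssim S^{1/q-k}D^{-2/q}$ and apply the Hardy--Littlewood--Sobolev inequality. In both cases the $X_\delta$-norm is
\[
\lesssim S^{1/q+\nu'+\beta-k-\zeta}\|d^{1/q}F_S\|_{L^{q'}}.
\]
Summation over $S$ completes this case.

Let $N\in\{2,3\}$, and suppose that $|F|\leq s^{\zeta-n-1-\beta-\nu'}d^{-1}$. Then $\|F(s')\|_{L^1}\lessapprox S^{\zeta+n-1-\beta-\nu'}$. By Lemma \ref{L:R} with $M$ large, the total contribution of $\mathcal R$ is
\[
\lessapprox d^{-\beta}\Big(s^\zeta\int_{s_0}^s\frac{ds'}{s'(s-s'+s^{-M})^n}+s^{-n}\Big)\lessapprox s^{\zeta-n}d^{-\beta}.
\]
To estimate $w_S$, fix $0<\delta'<n$ and consider, in $|x|<s$, the free wave
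\[
\Psi(x,s)=\int_{S^{N-1}}(s+x\cdot\omega)^{\delta'-n}\,dS(\omega)\asymp s^{\delta'-n}.
\]
With $r=|x|$, the inequality $r+x\cdot\omega\leq s+x\cdot\omega$ shows that $(\pa_s+\pa_r+n/r)\Psi\geq\delta'\Psi/r$. Hence
\[
(\pa_s^2-\Delta)(\Psi\log_+d)=\frac{2\cdot\mathbf 1_{\{d>1\}}}{d}\Big(\pa_s+\pa_r+\frac nr\Big)\Psi\gtrsim\frac{\mathbf 1_{\{d>1\}}}{s^{n+1}d}.
\]
The free fundamental solution is nonnegative and $\delta'$ is arbitrary, so $|w_S|\lessapprox S^{\zeta-\beta}s^{-n}$. On $\{d\leq16S\}$ this is $\lessapprox s^{\zeta-n}d^{-\beta}$. Only $O(\log(2s))$ values of $S$ contribute, and the proof is complete.
\end{proof}

\begin{proof}[The rest of the proofs of Theorems \ref{T2} and \ref{T3}]
Let $w_0$ solve the linear part of \eqref{P3} with the transformed data. Choose a smooth function $\eta(s)$ equal to $1$ near $s_0$ and to $0$ for $s\geq s_0+1$. Then $(1-\eta)w_0=\mathcal GF_0$, where $\eta w_0$ and $F_0$ have compact support and are $O(\ep)$ in $L^\infty$. By Proposition \ref{P:lin}, $\|w_0\|_{X_\delta}\lesssim\ep$.

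We claim that for small $\delta$,
\begin{equation}\label{NL}
\big\|\mathcal G\big(c|w|^p-c|\tilde w|^p\big)\big\|_{X_\delta}\lesssim\big(\|w\|_{X_\delta}+\|\tilde w\|_{X_\delta}\big)^{p-1}\|w-\tilde w\|_{X_\delta}.
\end{equation}
If $N\leq3$, then $p\beta=1$. By Proposition \ref{P:lin} and \eqref{Vc}, it suffices that
\[
n+1+\frac1p+\nu'-\zeta-\frac{\mu(p+3)}2<p(n-\zeta),
\]
and this is \eqref{super}. If $N\geq4$, then $p\beta=1/q$ and $pq'=q$. By H\"older's inequality, it suffices that
\begin{equation}\label{last}
k_1-\zeta-\frac{\mu(p+3)}2<p(k-\zeta).
\end{equation}
When $\nu'+\beta\geq k$, this is again \eqref{super}, because $(p+1)k=n(p-1)-1$. When $\nu'+\beta<k$, we use $\mu\geq0$. In that case $\zeta=0$ and $k_1=p\beta<pk$, so \eqref{last} holds as well.

By \eqref{NL}, the map $w\mapsto w_0+\mathcal G(c|w|^p)$ is a contraction on a ball of radius $C\ep$ in $X_\delta$ when $\ep$ is small. Its fixed point is supported in $\{|x|\leq s-1\}$. Undoing the two changes of variables, we obtain a global weak solution of \eqref{P}.

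Finally, $p_{\rm HWY}(N,\alpha)\leq p_{\rm HWY}(N,0)<\frac{N+3}{N-1}$ for $\alpha\geq0$. So the assertions on $p_{\rm crit}$ follow by combining this with Section \ref{S3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(i) For $\ell\leq2$, assumption {\bf(H2)} holds. If $\ell<2$, the integral in \eqref{V} is $O(\log^{\ell-1}T)$, and Theorem \ref{T2} applies. If $\ell=2$, Theorem \ref{T3} applies, and $p_*(\nu)$ has the stated value. If $\ell>2$, choose $J\asymp\log^{\ell-1}T$ so that each $I_j$ covers at least one and at most a bounded number of periods of $P$. Then $\Omega(T)\gtrsim\log^{\ell-1}T$, and Theorem \ref{T1}(ii) applies.

(ii) The sequence $x_j=\var_{[j,j+1]}(a)$ is nonnegative and not identically zero. If $a$ is almost periodic, so is $(x_j)$, and its mean is positive. In the stationary case, Birkhoff's theorem shows that the mean exists and is positive almost surely on the event that some $x_j$ is positive. Taking $J=T$ for large integers $T$, we find $\Omega(T)\gtrsim T$. Theorem \ref{T1}(ii) gives the conclusion.
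\end{proof}

\end{document}
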